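\documentclass[prd,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Cutoff-free limits on the open charm effects in the ``$\rho\pi$ puzzle''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charmed meson loops in $J/\psi(\psi')\to VP$, with $V$ a light vector and $P$ a light pseudoscalar meson, have so far been evaluated with a cutoff fitted to the decays they are meant to explain. We remove this cutoff. At leading order in $\alpha_s$, $1/N_c$ and $\Lambda_{QCD}/m_c$, the amplitudes for $D^{(*)}\bar D^{(*)}\to VP$ factorize into one hard gluon and two semileptonic form factors, and we obtain them in closed form. Unitarity then limits the loop, for every charmonium vertex, in terms of the open charm probability $X\le1$. With form factors extrapolated from the data, the loop contributes at most $1.0\times10^{-3}\sqrt X$ GeV$^{-1}$ to the $\psi'\rho\pi$ coupling. The part caused by the closeness of the $\psi'$ to threshold is at most $0.37\times10^{-3}\sqrt X$ GeV$^{-1}$. For a vertex with heavy quark spin symmetry the meson channels largely cancel, and the two coefficients drop to $0.23\times10^{-3}$ and $0.09\times10^{-3}$. The observed violation of the ``12\% rule'' requires $0.9\times10^{-3}$ GeV$^{-1}$. At this order the $D^{(*)}\bar D^{(*)}$ thresholds therefore cannot account for the ``$\rho\pi$ puzzle''.
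\end{abstract}

\maketitle

\section{Introduction}

An $S$-wave charmonium decays into light hadrons through the annihilation of its quarks, with a leading amplitude proportional to the wavefunction at the origin. For a light final state $h$ one thus expects
\begin{equation}
Q_h\equiv\frac{BR(\psi'\to h)}{BR(J/\psi\to h)}\simeq\frac{BR(\psi'\to e^+e^-)}{BR(J/\psi\to e^+e^-)}\simeq 13\% ,
\end{equation}
a relation still known as the ``12\% rule''. The measured value $Q_{\rho\pi}=(0.17\pm0.06)\%$~\cite{PDG,Vereijken} is the ``$\rho\pi$ puzzle''. The $VP$ modes also violate the helicity selection rule (HSR) of perturbative QCD~\cite{Brodsky,Chernyak}. The resulting power suppression lowers the expectation by $(M_{J/\psi}/M_{\psi'})^6=0.35$, which is far from enough.

The proposed explanations include a vector glueball~\cite{Hou}, intrinsic charm~\cite{Karliner}, a color-octet Fock state~\cite{Chen}, $S$-$D$ mixing~\cite{Rosner} and relativistic corrections~\cite{Kivel}. Recent global fits~\cite{Yan,Vereijken} describe the data with effective couplings, but do not calculate the ratio of the $\psi'$ and $J/\psi$ couplings.

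Another line of work attributes the puzzle to intermediate charmed meson loops (IML)~\cite{Liu,Zhao,WLZ}. Its quantitative form is due to Wang, Li and Zhao~\cite{WLZ}. They let the short-distance amplitudes obey the 12\% rule and fitted loop contributions of size $1.29\times10^{-3}$ GeV$^{-1}$ to the $\psi'\rho\pi$ coupling and $1.60\times10^{-5}$ GeV$^{-1}$ to the $J/\psi\rho\pi$ coupling. The former nearly cancels the short-distance term. The contrast between the two states was ascribed to the nearby open charm threshold. The mechanism remains in wide use for charmonium decays into light hadrons~\cite{Zhang,Bai,Qi}.

These loops contain a charmed meson exchanged about $7$ GeV$^2$ off its mass shell, and their size is set by a fitted form factor. In Ref.~\cite{WLZ} its numerator is $\prod_{i=1}^3(\Lambda_i^2-m_i^2)$, with $\Lambda_i=m_i+\alpha\Lambda_{QCD}$, $\alpha_{\psi'}=0.35$ and $\alpha_{J/\psi}=0.09$. This constant alone supplies a factor 61 of the factor 81 between the two loops. The fit therefore does not tell us how large the threshold effect is.

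In this work we answer that question without a cutoff. We first calculate $D^{(*)}\bar D^{(*)}\to VP$ from the semileptonic form factors, and then find the largest loop that unitarity allows. Several ingredients are known. Chen and Braaten~\cite{Chen} proposed that $c\bar c\to g^*\to q\bar q$, followed by the pickup of soft partons, feeds $\rho\pi$, but they left the soft factors undetermined. A hard subprocess multiplied by two soft overlaps is the double handbag mechanism, applied to $p\bar p\to D\bar D$ in Ref.~\cite{Goritschnig}. We use the large-recoil relations of Refs.~\cite{Charles,Beneke}, and the method of unitarity bounds goes back to Refs.~\cite{Geshkenbein,Okubo}. The new results are the amplitude (\ref{T}), the limits (\ref{limits}) and the cancellation (\ref{cancel}). They are derived in Sec.~II and confronted with the puzzle in Sec.~III. Section~IV is a summary.

\section{The model}

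We treat the $\rho^+\pi^-$ final state, and label the $J/\psi$ and $\psi'$ by 1 and 2. There is a single Lorentz structure. In the rest frame it reads
\begin{equation}\label{structure}
\mathcal M=g\,\sqrt s\,k\;\bm E\cdot(\hat{\bm k}\times\bm\epsilon^*),\qquad \Gamma=\frac{|g|^2k^3}{12\pi},
\end{equation}
where $\bm k$ is the decay momentum, and $\bm E$ and $\bm\epsilon$ are the polarizations of the charmonium and the $\rho$. We write the strong couplings as $g_r=S_r+L_r(M_r^2)$ for $r=1,2$. By definition, the loop $L_r(s)$ is the dispersion integral over the $H\bar H$ cuts, where $H=D,D^*$. The term $S_r$ contains everything else.

In the IML explanation, $S_2=RS_1$ with $R$ given by the 12\% rule. The whole violation of the rule is then
\begin{equation}\label{split}
g_2-Rg_1=\Delta_{thr}+\left[L_2(M_1^2)-RL_1(M_1^2)\right],\qquad
\Delta_{thr}\equiv L_2(M_2^2)-L_2(M_1^2).
\end{equation}
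The bracket compares two vertices at the same energy, and vanishes if they scale like the short-distance amplitudes. The term $\Delta_{thr}$ is the change of the loop when the energy is raised from $M_1$ to $M_2$ at a fixed vertex. It is the effect of the $\psi'$ being closer to threshold, and it is independent of any subtraction constant.

\subsection{Rescattering amplitudes}

The reaction $H\bar H\to VP$ requires the $c\bar c$ pair to annihilate, which is a hard process even at threshold. We work at leading order in three expansions:

i) In $\alpha_s$. The subprocess is $c\bar c\to g^*\to q\bar q$, described by $(4\pi\alpha_s/s)(\bar c\gamma^\mu T^ac)(\bar q\gamma_\mu T^aq)$. Each fast parton forms a light meson with one spectator.

ii) In $1/N_c$. After a Fierz rearrangement, the product of color singlet currents $(\bar q\Gamma c)(\bar c\Gamma' q)$ has the coefficient $(N_c^2-1)/(2N_c^2)=4/9$, and its matrix element factorizes. The other color structure and the elastic rescattering of $H\bar H$ are of higher order. We define $C=\frac49\,4\pi\alpha_s$.

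iii) In $\Lambda_{QCD}/m_c$. The light mesons are massless, and $D$ and $D^*$ have a common mass $m$.

In the center-of-mass frame, let the meson containing the $c$ quark have velocity $v\hat{\bm p}$, and let the fast quark move along $\hat{\bm k}$. With $z=\hat{\bm p}\cdot\hat{\bm k}$ and $\delta=\gamma^{-2}=1-v^2$, we have $s=4m^2\gamma^2$. Both transitions occur at the same momentum transfer $t$, given by
\begin{equation}
y\equiv1-\frac{t}{m^2}=\frac{2E_*}{m}=2\gamma^2(1-vz)>1 .
\end{equation}
Here $E_*$ is the energy of a light meson in the rest frame of its parent. At threshold $y=2$ and $E_*=m$.

At large recoil all transitions of $D$ and $D^*$ into a pseudoscalar are described by one form factor $\zeta$, and those into a transverse vector meson by one form factor $\zeta_\perp$~\cite{Charles,Beneke}. In terms of the semileptonic form factors,
\begin{equation}\label{zeta}
\zeta=f_+,\qquad \zeta_\perp=\frac{m}{m+m_V}V=\frac{m+m_V}{2E_*}A_1 .
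\end{equation}
These relations express that the spectator spin $\sigma$ along the recoil direction is conserved:
\begin{equation}\label{rule}
\langle M|\bar q\Gamma c|H\rangle=\sqrt y\,\zeta_M\sum_{\lambda,\tau,\sigma}c^{M*}_{\lambda\sigma}c^H_{\tau\sigma}\,\bar u_\lambda(k)\Gamma u_\tau(p).
\end{equation}
The $c^M$ and $c^H$ are normalized spin wavefunctions, and the spinors carry the meson momenta. The factor $\sqrt y$ gives the standard normalization. For $\Gamma=\gamma^\mu$, Eq.~(\ref{rule}) yields $2\zeta k^\mu$ for $D\to P$, and a vector of length $2E_*\zeta_\perp$ for $D\to V_\perp$. Only the product $W(y)\equiv\zeta\zeta_\perp$ will enter.

We couple the two heavy spins and the two spectator spins separately. A $1^{--}$ state of $H\bar H$ has odd orbital momentum, so by charge conjugation both pairs are singlets or both are triplets. A singlet $c\bar c$ pair has no vector current. Hence only the triplet-triplet states contribute, and we denote their heavy and light polarization vectors by $\bm e$ and $\bm l$. The amplitude is a product of three factors.

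The first is the quark amplitude. The heavy current is $\sqrt{2s}\,K\bm e$, with
\begin{equation}
K=1-(1-1/\gamma)\,\hat{\bm p}\hat{\bm p}^T .
\end{equation}
The fast pair is created with spin projection $\pm1$ along $\hat{\bm k}$, and its current is $\sqrt{2s}\,\bm\epsilon^*_\pm$. Including the color factor, the product is $2C\,\bm\epsilon_\pm^*\cdot K\bm e$.

The second is the spin overlap. In the rest frame of $H$ the fast quark moves along
\begin{equation}
\hat{\bm k}_*=\frac{2\gamma}{y}\bm N,\qquad \bm N=\hat{\bm k}+[\gamma(z-v)-z]\,\hat{\bm p}.
\end{equation}
In the rest frame of $\bar H$ the fast antiquark moves along $-\hat{\bm k}_*$. One spectator spin must be parallel to that of its fast partner, to form the transverse vector meson. The other must be antiparallel, to form the pseudoscalar. The spectators are thus in the state $\uparrow\downarrow$ or $\downarrow\uparrow$ along $\hat{\bm k}_*$, whose overlap with the triplet is $\bm l\cdot\hat{\bm k}_*/\sqrt2$. The pseudoscalar wavefunction gives a further $\pm1/\sqrt2$. Up to a common phase, this sign converts $\bm\epsilon^*_\pm$ into $\hat{\bm k}\times\bm\epsilon^*_\pm$.

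The third factor is $yW$, from Eq.~(\ref{rule}). Multiplying the three, we find for one spectator flavor
\begin{equation}\label{T}
T=2\gamma\,C\,W(y)\,\big[(\hat{\bm k}\times\bm\epsilon^*)\cdot K\bm e\big]\,(\bm l\cdot\bm N).
\end{equation}
The $\rho^+\pi^-$ state receives one such term from $u$ spectators and the charge conjugate term from $d$ spectators. The HSR does not suppress them, because the spectator spins are not tied to the hard vertex.

The $D\bar D$ channel provides an independent check. Its triplet-triplet component is $\frac12\delta_{jk}$ in the indices of $\bm e$ and $\bm l$, and $K\bm N=\hat{\bm k}-v\hat{\bm p}$. With $\bm p=m\gamma v\hat{\bm p}$ and $k=\sqrt s/2$, Eq.~(\ref{T}) gives, up to a phase,
\begin{equation}\label{h}
T_{D\bar D}=h\,\sqrt s\;\bm p\cdot(\bm k\times\bm\epsilon^*),\qquad h=\frac{2CW}{ms}.
\end{equation}
On the other hand, the Fierz transform of $\gamma^\mu\otimes\gamma_\mu$ contains $S\otimes S$, $P\otimes P$, $\frac12V\otimes V$ and $\frac12A\otimes A$. Only $V\otimes V$ has nonzero matrix elements for both $D\to P$ and $\bar D\to V$. Contracting the two vector currents gives $h=2Cf_+V/[s(m+m_V)]$, in agreement with Eq.~(\ref{h}). This second derivation does not use the large-recoil relations.

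\subsection{Long-distance transition amplitudes via IML}

Let $G^i_{q,jk}(s,\hat{\bm p})$ be the vertex at which a charmonium of polarization $i$ produces the triplet-triplet state $(j,k)$ with spectator flavor $q=u,d$. We allow it to be any rotationally covariant complex function. It may contain $P$ and $F$ waves, form factors and nodes, and it may break spin symmetry and isospin. For such tensors we define
\begin{equation}
(G,\Phi)=\frac13\sum_{ijk}G^i_{jk}\Phi^i_{jk},\qquad \|G\|^2=(G^*,G).
\end{equation}
Both quantities are independent of $\hat{\bm p}$.

With $\varrho=v/(16\pi)$, unitarity gives the spectral function of the loop as
\begin{equation}
\sigma(s)\,\frac s2\,\bm E\cdot(\hat{\bm k}\times\bm\epsilon^*)=\varrho\sum_q\int\frac{d\Omega_p}{4\pi}\sum_{ijk}E_i\,G^i_{q,jk}T_{jk}.
\end{equation}
We multiply by $\hat{\bm k}\times\bm\epsilon$, sum over the two helicities and average over $\hat{\bm k}$. The helicity sum produces $1-\hat{\bm k}\hat{\bm k}^T$, whose average is $2/3$. This gives
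\begin{equation}\label{disp}
L(s)=\frac1\pi\int_{4m^2}^\infty\frac{\sigma(s')\,ds'}{s'-s},\qquad
\sigma=\frac{6\gamma C\varrho}{s}\sum_q(G_q,\Phi),
\end{equation}
where
\begin{equation}
\Phi^i_{jk}=\int\frac{d\Omega_k}{4\pi}\,\big[(1-\hat{\bm k}\hat{\bm k}^T)K\big]_{ij}\,N_k\,W .
\end{equation}

Take $\hat{\bm p}$ along the third axis, and let $\langle\cdots\rangle=\frac12\int_{-1}^1dz\cdots$. After the azimuthal average the only nonzero components are
\begin{eqnarray}
\Phi^1_{13}=\Phi^2_{23}&=&a\equiv\tfrac12\gamma\,\langle(z-v)(1+z^2)W\rangle,\nonumber\\
\Phi^3_{33}&=&b\equiv\langle(z-v)(1-z^2)W\rangle,\label{abc}\\
\Phi^3_{11}=\Phi^3_{22}=\gamma\Phi^1_{31}=\gamma\Phi^2_{32}&=&c\equiv-\tfrac12\langle z(1-z^2)W\rangle .\nonumber
\end{eqnarray}
It follows that
\begin{equation}\label{norm}
\|\Phi\|^2=\tfrac13\left[2a^2+b^2+2(1+\delta)c^2\right].
\end{equation}

The vertex is unknown, but its size is restricted. The same $G$ gives the charmonium self-energy an imaginary part $\varrho\sum_q\|G_q\|^2$. Its contribution to $1-Z$, with $Z$ the wavefunction renormalization constant, is
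\begin{equation}\label{X}
X=\frac1\pi\int_{4m^2}^\infty ds\,\frac{\varrho\sum_q\|G_q\|^2}{(s-M^2)^2}\le1 .
\end{equation}
The inequality holds for a state below threshold because $Z$ and all other contributions to $1-Z$ are nonnegative~\cite{Geshkenbein,Weinberg}. The number $X$ is the probability of finding these meson pairs in the charmonium. Equation~(\ref{X}) takes over the role of the cutoff.

We now apply the Cauchy-Schwarz inequality to Eq.~(\ref{disp}), in the variables $s$, $q$ and $(i,j,k)$ together. One factor is $G_q/(s-M^2)$ and the other is $6\gamma C\Phi/s$, with the measure $\varrho\,ds/\pi$. The two flavors give a factor 2, so that
\begin{equation}
|L(M^2)|^2\le X\,\frac{72C^2}{\pi}\int_{4m^2}^\infty ds\,\frac{\varrho\,\gamma^2\|\Phi\|^2}{s^2}.
\end{equation}
For $\Delta_{thr}$ the integrand of Eq.~(\ref{disp}) acquires the extra factor
\begin{equation}
w=\frac{M_2^2-M_1^2}{s-M_1^2},
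\end{equation}
because $(s-M_2^2)^{-1}-(s-M_1^2)^{-1}=w\,(s-M_2^2)^{-1}$. Using $ds=2s\gamma^2v\,dv$ we arrive at the main result,
\begin{equation}\label{limits}
|L_r(M_r^2)|\le\bar g_{tot}\sqrt{X_r},\qquad |\Delta_{thr}|\le\bar g_{thr}\sqrt{X_2},
\end{equation}
with
\begin{equation}\label{gbar}
\bar g_{tot}=\frac{3CW_0}{2\pi m}\left[\int_0^1F\,dv\right]^{1/2},\qquad
\bar g_{thr}=\frac{3CW_0}{2\pi m}\left[\int_0^1w^2F\,dv\right]^{1/2},\qquad
F=\frac{v^2\gamma^2\|\Phi\|^2}{W_0^2}.
\end{equation}
Here $W_0=W(1)$ is the value at $t=0$.

Given Eq.~(\ref{T}), no approximation has been made in reaching these limits. They cannot be improved at fixed $X$, since they are attained for $G_q\propto(s-M^2)\gamma\Phi/s$ and $G_q\propto(s-M_2^2)\gamma w\Phi/s$, respectively.

The $D^*$-$D$ splitting can be kept in the thresholds. The channels $D\bar D$, $D\bar D^*+c.c.$ and $D^*\bar D^*$ are orthogonal, so $\|\Phi\|^2$ is a sum of three nonnegative terms. Each then enters Eq.~(\ref{gbar}) with the mean meson mass $m_i\ge m_D$ of its channel. At fixed $v$, both $1/m_i$ and $w$ decrease with $m_i$. Setting $m=m_D$ throughout therefore preserves the inequalities.

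\subsection{Spin-symmetric vertex}

If the charmonium is an $S$-wave state and the heavy quark spin is conserved, the vertex is
\begin{equation}\label{hqss}
G^i_{jk}=G_0(s)\,\delta_{ij}\,\hat p_k
\end{equation}
with an arbitrary function $G_0$. This is the nonrelativistic spin structure of the Lagrangian used in Ref.~\cite{WLZ}. It gives $\|G\|=|G_0|$ and $(G,\Phi)=G_0\phi$, where $\phi=(2a+b)/3$. The limits (\ref{limits}) then hold with $F$ replaced by
\begin{equation}
F_S=v^2\gamma^2\phi^2/W_0^2 .
\end{equation}

To see how the channels share $\phi$, we split $G^i_{jk}$ according to its symmetry in $jk$. The trace part has total spin 0, and is $D\bar D$ with probability $3/4$ and $D^*\bar D^*$ with probability $1/4$. The antisymmetric part is $D\bar D^*+c.c.$, and the symmetric traceless part is $D^*\bar D^*$. For Eq.~(\ref{hqss}) this reproduces the familiar weights $1:4:7$. Contracting each part with $\Phi$ gives
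\begin{equation}
\phi_{D\bar D}=\frac{b+2c}{12},\qquad \phi_{D\bar D^*}=\frac{a-c/\gamma}{3},\qquad \phi_{D^*\bar D^*}=\phi-\phi_{D\bar D}-\phi_{D\bar D^*}.
\end{equation}

Near threshold $W\simeq W(2)(1+nvz)$, where $n=-d\ln W/d\ln y$ at $y=2$. Equation~(\ref{abc}) then gives $(a,b,c)=(4n-10,\,2n-10,\,-n)\,vW(2)/15$. Hence, up to higher orders in $v$,
\begin{equation}\label{cancel}
(\phi_{D\bar D},\phi_{D\bar D^*},\phi_{D^*\bar D^*})=\frac{vW(2)}{18}\,(-1,\;2n-4,\;2n-7),\qquad
\phi=\frac29\,(n-3)\,vW(2).
\end{equation}
The three channels cancel at $n=3$. Pole dominance of both form factors gives $n=2$, and their asymptotic $1/E_*^2$ behavior~\cite{Charles} gives $n=4$. The physical exponent is thus expected near the zero.

At $n=3$ the coefficients are proportional to $(1,-2,1)$. The three thresholds are equally spaced, so shifting them to their physical positions lifts the cancellation only at second order in $m_{D^*}-m_D$.

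\section{Model results}

\subsection{Analyzing scheme}

The integrals (\ref{abc}) are elementary for $W=W_0y^{-n}$ with integer $n$. We change to the rest-frame variable $u=(z-v)/(1-vz)$, for which
\begin{equation}
y=\frac{2}{1+vu},\qquad z-v=\frac{\delta\,u}{1+vu},\qquad 1-z^2=\frac{\delta(1-u^2)}{(1+vu)^2},\qquad dz=\frac{\delta\,du}{(1+vu)^2}.
\end{equation}
Then $(a,b,c)=2^{-n}W_0\,(\delta^{3/2}\hat a,\ \delta^3\hat b,\ \delta^2\hat c)$. With the averages now taken over $u$,
\begin{eqnarray}
\hat b&=&\langle u(1-u^2)(1+vu)^{n-5}\rangle,\qquad
\hat c=-\tfrac12\langle(u+v)(1-u^2)(1+vu)^{n-5}\rangle,\nonumber\\
\hat a&=&\langle u(1+vu)^{n-3}\rangle-\tfrac12\delta\,\hat b .
\end{eqnarray}
Expanding in $v$ and using $\langle u^{2j}(1-u^2)\rangle=2/[(2j+1)(2j+3)]$, we can express everything through two functions,
\begin{equation}
A=\sum_{j\ge1}\frac{2j\,v^{2j-1}}{(2j+1)(2j+3)}=\frac{3\mu-\lambda}{2},\qquad
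B=\sum_{j\ge1}\frac{6\,v^{2j-1}}{(2j+1)(2j+3)}=3(\lambda-\mu),
\end{equation}
where $\lambda=({\rm artanh}\,v-v)/v^2$ and $\mu=(\lambda-v/3)/v^2$. The results are
\begin{equation}\label{closed}
(\hat a,\hat b,\hat c)=\left\{
\begin{array}{ll}
(-A,\ -B/\delta,\ -A), & n=2,\\[2pt]
(\delta A,\ -2A,\ -B/2), & n=3,\\[2pt]
\big((2v+\delta B)/6,\ -B/3,\ -(2v-\delta B)/6\big),\quad & n=4 .
\end{array}\right.
\end{equation}
In all three cases $F$ vanishes like $v^4$ at threshold and tends to zero as $v\to1$. The integrals (\ref{gbar}) thus converge without a regulator.

The form factors are measured for $t\ge0$ and are needed at $t<0$, so an extrapolation is unavoidable. We use three shapes:
\begin{equation}\label{shapes}
W/W_0=y^{-2}\ \ \mbox{(pole)},\qquad 2y^{-3}-y^{-4}\ \ \mbox{(central)},\qquad y^{-4}\ \ \mbox{(steep)}.
\end{equation}
The first and last are the two limiting behaviors mentioned after Eq.~(\ref{cancel}).

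The central shape follows the data. The measured $f_+$ is described by the form $[(1-t/m_{D^*}^2)(1-\alpha_{BK}t/m_{D^*}^2)]^{-1}$ of Ref.~\cite{BK}, with $\alpha_{BK}=0.28$~\cite{BESIII}. We assume the same shape for $\zeta_\perp$, which has the same $D^*$ pole and the same asymptotic power. The central shape reproduces the product of the two to about 5\% for $1\le y\le4$, and has $n=8/3$ at threshold. Since $a$, $b$ and $c$ are linear in $W$, their values for this shape also follow from Eq.~(\ref{closed}).

\subsection{Parameters and results}

We take $f_+(0)=0.637$~\cite{BESIII}, and $V(0)=0.84$ and $A_1(0)=0.56$~\cite{CLEO}. The two expressions for $\zeta_\perp(0)$ in Eq.~(\ref{zeta}) give $0.59$ and $0.68$, where the physical $\rho$ energy $E_*=1.09$ GeV is used in the second. The corresponding values of $W_0$ are $0.38$ and $0.43$, and we adopt $W_0=0.40$.

With $\alpha_s=0.27$, so that $C=1.5$, and $m=1.867$ GeV, the prefactor in Eq.~(\ref{gbar}) is $0.153$ GeV$^{-1}$. No input has been taken from charmonium decays.

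Table~\ref{tab1} lists the integrands, and Table~\ref{tab2} gives the limits obtained from these entries by Simpson's rule. The trapezoidal rule changes the limits by no more than 1\%.

\begin{table}
\caption{The weight $w^2$ and the integrands $F$ and $F_S$, the latter two in units of $10^{-6}$. Both integrands vanish at $v=0$ and $v=1$.}\label{tab1}
\begin{tabular}{cc|cc|cc|cc}
\hline\hline
 & & \multicolumn{2}{c|}{pole} & \multicolumn{2}{c|}{central} & \multicolumn{2}{c}{steep}\\
$v$ & $w^2$ & $F$ & $F_S$ & $F$ & $F_S$ & $F$ & $F_S$\\ \hline
0.1 & 0.791 & 0.55 & 0.30 & 0.26 & 0.02 & 0.08 & 0.02\\
0.2 & 0.656 & 8.26 & 4.66 & 3.81 & 0.27 & 1.16 & 0.29\\
0.3 & 0.486 & 38.0 & 21.9 & 16.7 & 1.13 & 5.09 & 1.32\\
0.4 & 0.325 & 104 & 62.0 & 42.4 & 2.73 & 13.0 & 3.59\\
0.5 & 0.197 & 209 & 130 & 76.0 & 4.54 & 23.6 & 7.09\\
0.6 & 0.107 & 329 & 217 & 102 & 5.53 & 32.4 & 10.9\\
0.7 & 0.051 & 419 & 297 & 101 & 4.89 & 34.0 & 13.0\\
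0.8 & 0.019 & 418 & 322 & 65.3 & 2.91 & 24.9 & 11.1\\
0.9 & 0.004 & 282 & 231 & 17.8 & 0.99 & 9.14 & 4.91\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}
\caption{The coefficients of $\sqrt X$ in Eq.~(\ref{limits}), in units of $10^{-3}$ GeV$^{-1}$. The spin-symmetric entries are for degenerate $D$ and $D^*$.}\label{tab2}
\begin{tabular}{c|cc|cc}
\hline\hline
 & \multicolumn{2}{c|}{any vertex} & \multicolumn{2}{c}{spin-symmetric vertex}\\
shape of $W$ & $\bar g_{tot}$ & $\bar g_{thr}$ & $\bar g_{tot}$ & $\bar g_{thr}$\\ \hline
pole & 2.08 & 0.62 & 1.76 & 0.50\\
central & 1.00 & 0.37 & 0.23 & 0.09\\
steep & 0.58 & 0.21 & 0.35 & 0.11\\
\hline\hline
\end{tabular}
\end{table}

\subsubsection{Consequences for the $\rho\pi$ puzzle}

In this subsection all couplings are in units of $10^{-3}$ GeV$^{-1}$. After the electromagnetic amplitude is removed, Ref.~\cite{WLZ} finds $|g_1|=2.37$ and $|g_2|=0.21$, and the 12\% rule corresponds to $R=0.47$. For any relative phase, the loops must therefore supply
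\begin{equation}\label{need}
|g_2-Rg_1|\ge R|g_1|-|g_2|=0.90 .
\end{equation}
If the HSR power suppression is included in the short-distance amplitudes, then $R=0.28$ and the requirement becomes $0.45$.

Where a value of $X$ is needed we use $X_1=0.10$ and $X_2=0.26$ as an illustration. These are the total two-meson probabilities in the coupled-channel model of Ref.~\cite{Kalashnikova}. Table~\ref{tab2} leads to the following conclusions.

i) The threshold effect is too small for every vertex. All entries for $\bar g_{thr}$ are below $0.90$, so Eq.~(\ref{need}) is not met even by a purely molecular $\psi'$. For the central shape $\bar g_{thr}$ is also below $0.45$. With $X_2=0.26$ the central shape gives $|\Delta_{thr}|\le0.19$, one fifth of Eq.~(\ref{need}).

ii) The solution of Ref.~\cite{WLZ} cannot be a threshold effect at this order. Its two loops differ by $1.27$, with equal couplings of the two charmonia to $H\bar H$. To obtain this difference from $\Delta_{thr}$ one would need $X_2\ge4$ for the pole shape and $X_2\ge12$ for the central shape. With the spin-symmetric vertex used there, the latter number becomes about 200.

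iii) For the central shape and spin-symmetric vertices, the entire loops are too small, whatever the radial wavefunctions. Equations~(\ref{split}) and (\ref{limits}) give
\begin{equation}\label{whole}
|g_2-Rg_1|\le(\sqrt{X_2}+R\sqrt{X_1})\,\bar g_{tot}.
\end{equation}
For $X_1=X_2=1$ the right-hand side is $0.34$ at $R=0.47$ and $0.30$ at $R=0.28$. Both values are below the respective requirements.

iv) For the central shape, the branching ratio generated by the loop alone obeys
\begin{equation}
BR_{loop}(\psi'\to\rho\pi)\le\left\{\begin{array}{ll}1.4\times10^{-3}\,X_2,&\mbox{any vertex},\\ 8\times10^{-5}\,X_2,\quad&\mbox{spin-symmetric vertex}.\end{array}\right.
\end{equation}
The fitted value in Ref.~\cite{WLZ} is $2.36\times10^{-3}$. The second limit is comparable with the observed branching ratio, $(3.2\pm1.2)\times10^{-5}$. The loop may thus matter for the amplitude that remains after some other mechanism has suppressed the decay.

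Equation~(\ref{whole}) is not restrictive in all cases. With the illustrative probabilities and arbitrary vertices it gives $0.66$ for the central shape and $1.4$ for the pole shape, at $R=0.47$. We therefore do not exclude a large value of the bracket in Eq.~(\ref{split}). The loop approaches $\bar g_{tot}\sqrt X$ only if the meson pairs in the charmonium are distributed like $F$, which peaks at $v\simeq0.6$--$0.8$, or $\sqrt s\simeq4.7$--$6.2$ GeV. Such a contribution would be a short-distance property of the wavefunction rather than an effect of the nearby threshold.

The same formulas apply to $K^*\bar K$, with one strange and one nonstrange spectator flavor. In the SU(3) limit Table~\ref{tab2} is unchanged. The couplings of Ref.~\cite{WLZ} for $K^{*+}K^-$ require $0.87$ in place of Eq.~(\ref{need}).

\subsubsection{Comparison with meson exchange}

The origin of the disagreement can be located in an on-shell amplitude. In Ref.~\cite{WLZ}, $D^*$ exchange gives Eq.~(\ref{h}) with
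\begin{equation}
h=\frac{4g_{D^*DP}\,f_{D^*DV}}{m_{D^*}^2-t}\;\frac{\Lambda^2-m_{D^*}^2}{\Lambda^2-t}.
\end{equation}
The parameters used there are $g_{D^*DP}=17.3$, $f_{D^*DV}=2.32$ GeV$^{-1}$ and $\Lambda-m_{D^*}=77$ MeV. At threshold, where $t=-m^2$, they give $h=0.86$ GeV$^{-3}$. Equation~(\ref{h}) with the central shape gives $h=8.6\times10^{-3}$ GeV$^{-3}$, a hundred times less.

This difference can be tested at the $\psi(3770)$. For a decay amplitude $2g_D\,\bm E\cdot\bm p$ into each of the two charge states, $\Gamma_{D\bar D}=g_D^2p^3/(3\pi s)$. Unitarity gives $\sigma=g_Dhp^3/(6\pi\sqrt s)$, if the small variation of $h$ with angle is neglected. The absorptive amplitude alone, summed over the three $\rho\pi$ states, then corresponds to
\begin{equation}
\frac{\Gamma_{abs}(\psi(3770)\to\rho\pi)}{\Gamma_{D\bar D}}=\frac{h^2p^3k^3}{48\pi^2}.
\end{equation}
With $p^3=0.020$ GeV$^3$ and $k=1.80$ GeV, this is $2\times10^{-8}$ in our calculation and $2\times10^{-4}$ for the exchange amplitude. A measurement must include the interference with the continuum~\cite{Wang}. A scan of the $e^+e^-\to\rho\pi$ line shape is therefore the appropriate test.

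\subsubsection{Corrections}

The limits inherit the uncertainty of Eq.~(\ref{T}), whose corrections we have not calculated. One power correction is easy to identify. The gluon virtuality is closer to $4m_c^2\gamma^2$ than to $4m^2\gamma^2$, which raises the amplitude by a factor of about $1.5$ for $m_c=1.5$ GeV. There are also radiative corrections and violations of the form factor relations. We regard a factor of two in the amplitude as a reasonable allowance, but this is an estimate and not a bound.

With that factor and $X_2=0.26$, the limit on $|\Delta_{thr}|$ for any vertex becomes $0.37\times10^{-3}$ GeV$^{-1}$ for the central shape and $0.63\times10^{-3}$ GeV$^{-1}$ for the pole shape. Both remain below Eq.~(\ref{need}), although the second exceeds the weaker requirement obtained with HSR scaling. The central spin-symmetric entries of Table~\ref{tab2} are the most sensitive ones, since they rely on the cancellation (\ref{cancel}). The entries for an arbitrary vertex do not.

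Like Ref.~\cite{WLZ}, we have considered only the ground-state charmed mesons. Loops of excited mesons and the direct annihilation of a $D$-wave $c\bar c$ admixture~\cite{Rosner} are not constrained.

\section{Summary}

We have replaced the fitted cutoff of the IML in $J/\psi(\psi')\to VP$ by two physical inputs, the semileptonic form factors and the normalization of the charmonium state. The form factors determine the $D^{(*)}\bar D^{(*)}\to VP$ amplitudes at leading order. The normalization then gives optimal upper limits on the loop and on its threshold part, valid for every vertex. For a spin-symmetric vertex the three meson channels cancel near threshold, up to a term proportional to $n-3$, where $n$ is the exponent with which the product of the form factors falls.

For all three form factor shapes considered, and for any open charm probability, the threshold part is smaller than the observed violation of the 12\% rule in $\rho\pi$. For the shape indicated by the data and spin-symmetric vertices, the same is true of the whole loop. These are leading-order results, and they do not by themselves solve the puzzle. They show that an explanation based on the $D^{(*)}\bar D^{(*)}$ thresholds needs a rescattering amplitude well above its leading QCD value. Otherwise the suppression must come from dynamics not included here, such as the relativistic corrections of Ref.~\cite{Kivel} or the additional $J/\psi$ amplitude suggested in Ref.~\cite{Vereijken}.

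\end{document}
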